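# A short proof of the Duskin–Watson nerve theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extending a theorem of Duskin, Watson showed that (2,1)-categories, Verity double categories, symmetric monoidal groupoids and fancy bicategories are equivalent to presheaves with inner horn fillers that are unique above dimension two. We give a short proof of all four equivalences, including their strict versions. The main step is a Cayley representation, which lets the bicategory axioms be inherited from the 2-category of groupoids.

## 1. The theorem and previous work

All structures are small. We write $gf$ for composition of 1-cells, and $\cdot$ and $*$ for vertical and horizontal composition of 2-cells. The constraints are
$$\alpha:h(gf)\Rightarrow(hg)f,\qquad \rho:f\Rightarrow f1,\qquad \lambda:f\Rightarrow 1f.$$
A *(2,1)-category* is a bicategory whose 2-cells are invertible. Pseudofunctors are always *normal*, that is, they preserve identities strictly. Their constraints are $\varphi_{g,f}:F(gf)\Rightarrow Fg\,Ff$, and they are *strict* if $\varphi=1$.

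A presheaf $X$ is *2-reduced* if every inner horn in $X$ has a filler, and fillers of dimension at least 3 are unique. For $\Gamma$-sets we also require a single vertex. An *algebraic structure* $\chi$ on $X$ chooses a filler for each inner horn of dimension 2. The horns and nerves are recalled below.

**Theorem (Duskin, Watson).** In each row of the table, the nerve $N$ is an equivalence from the category of structures and their normal pseudofunctors to the category of 2-reduced presheaves.

| Structures | Presheaves on |
|---|---|
| (2,1)-categories | $\Delta$ |
| Verity double categories | $\Delta\times\Delta$ |
| symmetric monoidal groupoids | $\Gamma$ |
| fancy bicategories | $\Theta_2$ |

Give each nerve the algebraic structure consisting of identity 2-cells. Then $N$ is also an equivalence to the category of pairs $(X,\chi)$ and all presheaf maps. It restricts to an equivalence between the subcategories of strict functors and of $\chi$-preserving maps.

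**Previous work.** Duskin [D] characterised the nerves of arbitrary bicategories. Gurski [Gu] and Watson [W] treat morphisms, and [K, §2.3] gives a modern account of horn filling and full faithfulness for this nerve. The last three rows are the main results of [W], and I know of no other proof of them. Lack and Paoli [LP] characterise a category-valued nerve. Campbell [C] characterises $\Theta_2$-nerves of bicategories up to weak equivalence. These are different statements from the one above.

**What is new.** The theorem and the nerves are those of [W]; the contribution is the proof. Watson, following Duskin, checks the axioms one at a time, using dozens of separately constructed 4-dimensional horns. We make three changes.

1. One simplicial 4-horn gives a faithful representation in groupoids. This supplies all the bicategory axioms, including the pentagon.
2. In each other row, the remaining axioms are obtained by specialising one general law.
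3. Horn filling in a nerve is reduced to comparing each cell with the composite of its elementary pieces. For $\Gamma$ this handles all dimensions at once. For $\Theta_2$, Lemma 1 suffices in place of the cofinality analysis in [W].

The representation combines Grothendieck's passage from fibrations to pseudofunctors [G] with the Cayley idea used for coherence in [JS].

The only theorems we use without proof are the classical coherence theorems [ML, MP]. Parallel formal composites of constraints in a bicategory are equal. In a symmetric monoidal category they are equal if they induce the same permutation. We suppress constraints only in structures already known to satisfy their axioms.

## 2. Shapes, horns and labellings

We identify a shape with its representable presheaf. A *face* is a subobject in the shape category, and a *facet* is a face of codimension one. Facets that are not inner are *outer*.

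**Simplices and bisimplices.** The inner facets of $[n]$ omit a vertex other than $0,n$. The shape $(m,n)\in\Delta\times\Delta$ has dimension $m+n$. Its inner facets are inner in one factor and the identity in the other.

**The category $\Theta_2$** (see [B]). The shape $\langle c_1,\dots,c_n\rangle$ is the 2-category with objects $0,\dots,n$ and hom-posets $\prod_{i<k\le j}[c_k]$ for $i\le j$. Its dimension is $\sum(c_k+1)$. Morphisms are 2-functors. A face is a nonempty set of vertices, with a nonempty chain in the hom-poset between each two consecutive ones. The facets are obtained as follows.

- (a) Omit a value $m$ from $[c_k]$, where $c_k\ge1$. This is inner if $0<m<c_k$.
- (b) Omit vertex $0$ if $c_1=0$, or vertex $n$ if $c_n=0$. These are outer.
- (c) Omit a vertex $0<k<n$ and keep a maximal chain in $[c_k]\times[c_{k+1}]$. These are inner.

In these three categories, an *inner horn* is the union of all facets except one inner facet.

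**Segal's category $\Gamma$.** The shape $\underline n=\{1,\dots,n\}$ has dimension $n$. A map $\underline m\to\underline n$ is a list $A_1|\cdots|A_m$ of disjoint subsets. The corresponding restriction of a cell $x$ is written $x_{A_1|\cdots|A_m}$. A facet omits one element or merges two. For a partition $\underline n=P\sqcup Q$ into nonempty parts, the inner horn $\Lambda_{P|Q}$ is the union of the facets that omit an element or merge two elements of the same part.

In all four categories every map is, uniquely up to isomorphism, a split epimorphism followed by a monomorphism: delete repetitions or empty blocks. Hence a map out of a subpresheaf of a shape is a compatible family of cells on its faces.

**Lemma 1.** For $\Delta$, $\Delta\times\Delta$ and $\Theta_2$, an inner horn contains every proper face except the omitted facet.

*Proof.* Only $\Theta_2$ needs an argument. A face omitting vertex $0$ or $n$ lies in an outer facet of type (a) or (b). Any other face lies in a facet (a) for each value it omits. It also lies in a facet (c) for each omitted vertex $k$ and each maximal chain containing its projection to $[c_k]\times[c_{k+1}]$. A face omitting no vertex and no value is the whole shape. So every proper face lies in a listed one, and by induction on dimension the list of facets is complete.

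Suppose a face lies in only one facet $\delta$, which is inner. If $\delta$ has type (a), the face omits only that value, so it equals $\delta$. If $\delta$ has type (c), the face omits only vertex $k$ and no value. Its chain in $[c_k]\times[c_{k+1}]$ therefore runs from bottom to top by steps $(1,0)$, $(0,1)$ and $(1,1)$. A step $(1,1)$ could be refined in two ways, so none occurs. Again the face equals $\delta$. ∎

In all four categories, then, an inner horn contains every edge exactly when its dimension is at least 3. So our definition of 2-reduced agrees with Watson's, which uses the smallest dimension of a missing cell.

**Labellings.** Let $T$ be a presheaf on the shapes of dimension at most 2. A *labelling* of a presheaf $Y$ is a map from its 2-truncation to $T$. Suppose an isomorphism-invariant class of labellings of 3-dimensional shapes is declared *commutative*, and that it contains the degenerate ones. Let $N(c)$ be the set of labellings of $c$ that commute on every 3-dimensional face. Then $N$ is a presheaf extending $T$, and maps $Y\to N$ are the labellings that commute on every 3-cell of $Y$. All four nerves have this form.

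If $T$ is the truncation of a given presheaf $X$, we call a labelling of a 3-dimensional shape commutative when it extends to a cell of $X$.

**Lemma 2.** (a) For $\Delta$, $\Delta\times\Delta$ and $\Theta_2$, every 2-reduced presheaf satisfies the following conditions. Conversely, they imply that a presheaf $N$ as above is 2-reduced.

- **(K2)** Every composable pair of edges extends to a triangle.
- **(K3)** Every labelling of a 3-dimensional inner horn extends uniquely to a commutative labelling.
- **(K4)** If a labelling of a 4-dimensional shape commutes on all facets except possibly one inner facet, it commutes on that facet too.

(b) In all four cases, a map of 2-reduced presheaves that is bijective in dimensions at most 2 is an isomorphism.

*Proof.* Part (a) follows from Lemma 1; in particular, a horn of dimension at least 5 contains every face of dimension at most 3. For (b), every shape $c$ of dimension at least 3 has an inner horn. So $X(c)$ is naturally the set of compatible families of lower-dimensional cells on that horn. Use induction on dimension. ∎

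In each row we prove three statements.

- **Horns.** Every nerve is 2-reduced.
- **Full faithfulness.** Maps of nerves correspond bijectively to pseudofunctors, which act on triangles by $\sigma\mapsto\varphi\cdot F\sigma$.
- **Reconstruction.** Every $(X,\chi)$ has a $\chi$-preserving map to a nerve that is bijective in dimensions at most 2.

These imply the theorem. The last map is an isomorphism by Lemma 2(b). The formula for triangles respects composition of pseudofunctors. It sends identity triangles to $\varphi$, so $NF$ preserves $\chi$ exactly when $F$ is strict.

## 3. (2,1)-categories

We list the triangles of a labelled tetrahedron as $(x_{012},x_{123};x_{023},x_{013})$, with the outer ones first. A *triangle system* is a 2-truncated simplicial set with a class of commutative tetrahedra that contains the degenerate ones and satisfies (K2), (K3), and (K4) for the facet $0124$. Maps of triangle systems preserve commutative tetrahedra.

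For a (2,1)-category $\mathcal B$, define $T\mathcal B$ as follows. Vertices and edges are objects and 1-cells. A triangle is a composable pair $(g,f)$ with a 2-cell $\sigma:h\Rightarrow gf$. The degenerate triangles are $s_0f=\rho_f$ and $s_1f=\lambda_f$. A tetrahedron commutes if
$$\alpha\cdot(x_{23}*x_{012})\cdot x_{023}=(x_{123}*x_{01})\cdot x_{013}.\tag{1}$$
Degenerate tetrahedra commute by coherence. The resulting presheaf is the Duskin nerve $N\mathcal B$.

We use two families of commutative tetrahedra. For $\sigma:h\Rightarrow gf$ and $\beta:h'\Rightarrow h$, put
$$U(\sigma,\beta)=(\rho_f,\ \sigma;\ \sigma\cdot\beta,\ \rho_h\cdot\beta).$$
For $\sigma:k\Rightarrow gf$ and $\tau:l\Rightarrow hg$, put
$$W(\sigma,\tau)=(\sigma,\ \tau;\ 1_{hk},\ \omega(\sigma,\tau)),\qquad \omega(\sigma,\tau)=(\tau*f)^{-1}\cdot\alpha\cdot(h*\sigma).$$
We also use the following observation.

**(Q)** Every 2-cell $\beta=\rho^{-1}\cdot(\rho\cdot\beta)$ is a quotient of triangles. So a property of 2-cells that is stable under composition and inversion need only be checked on triangles.

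### Horns

Identity 2-cells give (K2). Equation (1) can be solved uniquely for either inner triangle, which gives (K3).

For (K4), suppose the outer facets $0123$ and $1234$ commute. Splitting repeatedly along triangles gives, for each $(i,j)\ne(0,4)$, a well-defined isomorphism $\kappa_{ij}$ from $x_{ij}$ to the composite of the consecutive edges between $i$ and $j$. Put
$$\kappa^i=(\kappa_{i4}*\kappa_{0i})\cdot x_{0i4},\qquad i=1,2,3.$$
Composing equation (1) for the inner facet $0ij4$ with $\kappa_{j4}*\kappa_{ij}*\kappa_{0i}$ turns it into $\kappa^j=\kappa^i$. Any two of these three equations imply the third.

### Full faithfulness

**Proposition 3.** The formula $\Phi(\sigma)=\varphi\cdot F\sigma$ gives a bijection between pseudofunctors $F:\mathcal B\to\mathcal B'$ and maps $\Phi:T\mathcal B\to T\mathcal B'$.

*Proof.* Given $\Phi$, let $F$ agree with it on objects and 1-cells. We are forced to define $F\beta$ and $\varphi$ by
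$$\Phi(\rho\cdot\beta)=\rho\cdot F\beta,\qquad \varphi_{g,f}=\Phi(1_{gf}).$$
Applying $\Phi$ to $U(\sigma,\beta)$ and using (K3) gives $\Phi(\sigma\cdot\beta)=\Phi(\sigma)\cdot F\beta$. Thus $F$ is a functor on hom-groupoids and $\Phi(\sigma)=\varphi\cdot F\sigma$.

Preservation of degenerate triangles is the pair of unit axioms for $F$. Preservation of $W(\sigma,\tau)$ says
$$\alpha\cdot\bigl(Fh*(\varphi_{g,f}\cdot F\sigma)\bigr)\cdot\varphi_{h,k}=\bigl((\varphi_{h,g}\cdot F\tau)*Ff\bigr)\cdot\varphi_{l,f}\cdot F\omega(\sigma,\tau).\tag{2}$$
For $\sigma=\tau=1$ this is the associativity axiom. Given that axiom, the cases $\tau=1$ and $\sigma=1$ say that $\varphi$ is natural in each variable with respect to triangles. By (Q), $\varphi$ is natural.

Conversely, naturality and the associativity axiom imply (2). Every commutative tetrahedron is obtained from some $W(\sigma,\tau)$ by precomposing both inner triangles with one 2-cell. So a pseudofunctor preserves all commutative tetrahedra. ∎

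### Reconstruction

**Proposition 4.** Let $T$ be a triangle system with a chosen triangle $\chi(g,f)$ on each composable pair. There are a (2,1)-category $\mathcal B$ and an isomorphism $T\cong T\mathcal B$ taking $\chi(g,f)$ to $1_{gf}$.

*Proof.* **Step 1: composing triangles.** Write $p:u\to_f v$ for a triangle whose edges $01,12,02$ are $u,f,v$. Given $p:u\to_f v$, $q:v\to_g w$ and $\sigma:f\to_g h$, define $q\circ_\sigma p:u\to_h w$ by requiring that $(p,\sigma;q,q\circ_\sigma p)$ commute. By (K3),
$$q\mapsto q\circ_\sigma p\quad\text{is a bijection from }\{v\to_g w\}\text{ to }\{u\to_h w\}.\tag{3}$$
For every commutative tetrahedron $x$,
$$r\circ_{x_{023}}(q\circ_{x_{012}}p)=(r\circ_{x_{123}}q)\circ_{x_{013}}p.\tag{4}$$
This is (K4) for the facet $0124$, with $x$ placed on $1234$ and $p,q,r$ on $012,023,034$.

Omit the subscript $\sigma$ when it is degenerate. Degenerate tetrahedra show that $1_u=s_1u$ is a two-sided unit for $\circ$, and that $\sigma\circ_\sigma s_0f=s_0h$. By (4) for degenerate $x$, brackets may be dropped from products with at most one subscript.

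**Step 2: a faithful representation.** For a vertex $a$, let $G_a$ be the category whose objects are the edges ending at $a$ and whose morphisms are the triangles $u\to_{1_a}v$. It is a groupoid, since precomposition with any morphism is bijective by (3).

For each edge $f:a\to b$ and each $u\in G_a$, choose a triangle $c_f:u\to_f f_*u$. Take $c_f=1_u$ when $f$ is degenerate. By (3), the equation
$$f_*(r)\circ c_f=c_f\circ r$$
defines a functor $f_*:G_a\to G_b$. For $\sigma:f\to_g h$, define $\sigma_*:h_*\Rightarrow g_*f_*$ by
$$\sigma_*\circ c_h=c_g\circ_\sigma c_f.$$
This is natural, because
$$g_*f_*(r)\circ\sigma_*\circ c_h=c_g\circ_\sigma c_f\circ r=\sigma_*\circ h_*(r)\circ c_h.$$
Degenerate edges and triangles are sent to identities. For a commutative tetrahedron $x$ with consecutive edges $f,g,h$, apply (4) to $c_f,c_g,c_h$ and cancel $c_{x_{03}}$. The result is
$$\bigl(h_*\,(x_{012})_*\bigr)\cdot(x_{023})_*=\bigl((x_{123})_*\,f_*\bigr)\cdot(x_{013})_*.\tag{5}$$

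A triangle $\sigma$ is determined by its edges and $\sigma_*$. Indeed, $\sigma_*$ determines the whole operation $\circ_\sigma$, by (3) and the formula
$$(r'\circ c_g)\circ_\sigma(r\circ c_f)=r'\circ g_*(r)\circ\sigma_*\circ c_h.$$
Then $\sigma$ is recovered as the unique solution $q$ of $q\circ_\sigma s_0f=s_0h$.

**Step 3: an ambient bicategory.** Let $\mathcal C$ have the vertices and edges of $T$ as objects and 1-cells. Its 2-cells $f\Rightarrow f'$ are *all* natural isomorphisms $f_*\Rightarrow f'_*$. Let $gf$ be the edge $02$ of $\chi(g,f)$, and let the identities be the degenerate edges.

The isomorphisms $\chi(g,f)_*:(gf)_*\Rightarrow g_*f_*$ identify the functor of any bracketed composite with the corresponding strict composite of functors. Use them to transport horizontal composition from the 2-category of groupoids. Define $\alpha,\lambda,\rho$ to be the 2-cells that correspond to identities. Under these identifications each bicategory axiom becomes an axiom of that strict 2-category. So $\mathcal C$ is a (2,1)-category.

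By (5), the assignment $\sigma\mapsto\chi(g,f)_*^{-1}\cdot\sigma_*$ is a map $T\to T\mathcal C$. It is injective on triangles and sends $\chi$ to identities. We regard it as an inclusion. By (K3) in both systems, if a commutative tetrahedron of $T\mathcal C$ has its outer triangles and one inner triangle in $T$, then it lies in $T$ and commutes there.

**Step 4: the sub-bicategory.** Call a 2-cell $\beta$ of $\mathcal C$ *admissible* if the triangle $\rho\cdot\beta$ lies in $T$. For $\sigma\in T$, the tetrahedron $U(\sigma,\beta)$ shows that
$$\sigma\cdot\beta\in T\iff\beta\text{ is admissible}.$$
Identities are admissible. Taking $\sigma=\rho\cdot\beta_0$ with $\beta_0$ admissible shows that admissible cells are closed under composition and inversion. Taking $\sigma=\chi(g,f)$ shows that the triangles of $T$ are exactly the admissible cells $h\Rightarrow gf$. In particular $\lambda$ and $\rho$ are admissible.

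Finally, $W(\sigma,\tau)$ shows that $\omega(\sigma,\tau)$ is admissible for $\sigma,\tau\in T$. The case $\sigma=\tau=1$ gives $\alpha$. The cases $\tau=1$ and $\sigma=1$ then give $h*\sigma$ and $\tau*f$. By (Q), admissible cells are closed under whiskering. So they form a sub-bicategory $\mathcal B\subseteq\mathcal C$, and $T=T\mathcal B$. ∎

This proves the first row of the theorem.

## 4. Verity double categories

A *Verity double category* has two (2,1)-categories $H,V$ with the same objects, and a set of squares. A square has its top and bottom in $H$, and its left and right sides in $V$. The structure consists of:

- horizontal and vertical compositions $B\odot A$ and $C\ominus A$, where $B$ is to the right of $A$ and $C$ is below $A$;
- identity squares $1_p$ and $1_f$ for vertical $p$ and horizontal $f$;
- a right action $A\cdot(\beta,\beta')$ of pairs of 2-cells of $H$ on the top and bottom, and a right action $A\cdot[\eta,\eta']$ of pairs of 2-cells of $V$ on the left and right.

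The axioms are the following and their transposes.

- **(D1)** Vertical 1-cells, squares under $\odot$, and pairs $(\beta,\beta'):A\cdot(\beta,\beta')\Rightarrow A$ form a (2,1)-category $\mathcal H$, and taking tops and bottoms is a strict functor $\mathcal H\to H\times H$.
- **(D2)** The two actions commute.
- **(D3)** $(C\cdot(1,\beta'))\ominus(A\cdot(\beta,1))=(C\ominus A)\cdot(\beta,\beta')$.
- **(D4)** The two identity squares of an object agree, $1_g\odot1_f=1_{gf}$, and $1_g\cdot(\beta,\beta)=1_f$ for $\beta:f\Rightarrow g$.
- **(D5)** $(D\odot C)\ominus(B\odot A)=(D\ominus B)\odot(C\ominus A)$.

Written out, (D1) says that $\odot$ respects whiskering, and is associative and unital up to the action of the constraints of $H$. The bicategory axioms for $\mathcal H$ are then inherited from $H\times H$. Thus (D1) and (D2), with the action laws, are Watson's axioms VDC1–3 and VDC8–10. The others are VDC4, VDC5–7 and VDC11. The bicategory $\mathcal H$ is a form of Verity's bicategory of cylinders [V].

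A morphism is a pair of pseudofunctors agreeing on objects, with a boundary-compatible map on squares. It preserves the actions and identity squares, and satisfies $F(B\odot A)=(FB\odot FA)\cdot(\varphi,\varphi)$ and the transposed equation.

The nerve restricts to $NH$ and $NV$ on the two axes. Its $(1,1)$-cells are the squares, and the degenerate ones are the identity squares. A labelled prism of shape $(2,1)$, with outer squares $A,B$ and triangles $\sigma,\sigma'$, commutes if its inner square is
$$B\odot_{\sigma,\sigma'}A:=(B\odot A)\cdot(\sigma,\sigma').$$
Equivalently, the prism is a triangle of $\mathcal H$. Shape $(1,2)$ and the operation $\ominus_{\tau,\tau'}$ are defined by transposition. Degenerate prisms commute by (D1) and (D4).

For shape $(2,2)$, condition (K4) is the single law
$$(D\odot_{\sigma_1,\sigma_2}C)\ominus_{\tau_0,\tau_2}(B\odot_{\sigma_0,\sigma_1}A)=(D\ominus_{\tau_1,\tau_2}B)\odot_{\sigma_0,\sigma_2}(C\ominus_{\tau_0,\tau_1}A).\tag{6}$$
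Here $\sigma_i$ and $\tau_i$ are arbitrary triangles on the three horizontal and three vertical lines of a $2\times2$ grid.

### Horns

Conditions (K2) and (K3) are immediate, and §3 gives (K4) on the axes. In shape $(3,1)$, three commutative prisms form an inner horn in $N\mathcal H$. By (K3) in $NH$, its filler lies over the two given tetrahedra. So the fourth prism commutes. Shape $(1,3)$ is the same.

To prove (6), we first show, as in [W], that actions on a common side cancel:
$$(B\cdot[\eta,1])\odot(A\cdot[1,\eta])=B\odot A\qquad(\eta:p\Rightarrow q).$$
Put $B'=B\cdot[\eta,1]$ and $E=1_q\cdot[1,\eta]=1_p\cdot[\eta^{-1},1]$. By (D1)–(D3),
$$(E\odot A)\cdot(\lambda,\lambda)=A\cdot[1,\eta],\qquad (B'\odot E)\cdot(\rho,\rho)=B.$$
Since $\alpha\cdot(1*\lambda)=\rho*1$, we get
$$B'\odot(A\cdot[1,\eta])=(B'\odot(E\odot A))\cdot(1*\lambda,1*\lambda)=((B'\odot E)\odot A)\cdot(\rho*1,\rho*1)=B\odot A.$$

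By this identity, its transpose and (D3), both $\sigma_1$ and $\tau_1$ cancel in (6). By (D2) and (D5), each side is then the composite of the grid, acted on by $(\sigma_0,\sigma_2)$ and $[\tau_0,\tau_2]$.

### Full faithfulness

By Proposition 3, a map of nerves consists of two pseudofunctors and a map on squares that preserves boundaries and identity squares, subject to
$$F\bigl((B\odot A)\cdot(\sigma,\sigma')\bigr)=(FB\odot FA)\cdot(\varphi\cdot F\sigma,\ \varphi\cdot F\sigma')$$
and its transpose. Every morphism satisfies this. Conversely, $\sigma=\sigma'=1$ gives the composition axiom. The general case then says that $F$ preserves the action on composite squares. Every square is in the orbit of a composite, so $F$ preserves the action everywhere.

### Reconstruction

Let $(X,\chi)$ be 2-reduced. By §3, we may write $X_{\bullet,0}=NH$ and $X_{0,\bullet}=NV$. The horns of shape $(m,1)$ say that $X_{\bullet,1}\to NH\times NH$ has the unique lifting property for inner horns. So $X_{\bullet,1}$ is 2-reduced and has a unique algebraic structure over $(\chi,\chi)$. By §3 again, this map is the nerve of a strict functor $\mathcal H\to H\times H$.

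Unique lifting in dimension 2 says that a pair of 2-cells into the top and bottom of a composite square lifts uniquely to a 2-cell of $\mathcal H$ into that square. The same holds for every square, since each is isomorphic in $\mathcal H$ to a composite. Define $A\cdot(\beta,\beta')$ to be the source of the lift. This gives (D1), and the prisms of $X$ commute in the sense defined above. Do the same vertically.

The two identity squares of an object agree because degeneracies commute. Degenerate prisms give $(1_g\odot1_f)\cdot(\sigma,\sigma)=1_h$ for every triangle $\sigma:h\Rightarrow gf$. Taking $\sigma=1$ and then using (Q) gives the rest of (D4).

Condition (K4) in $X$ gives (6). When all six triangles are identities, this is (D5). Next let $A$ and $C$ be the identity squares on the left sides of $B$ and $D$. Put $\tau_0=\tau_1$ and $\sigma_i=\rho\cdot\beta_i$. Then (6) becomes
$$(D\cdot(\beta_1,\beta_2))\ominus_{\tau_1,\tau_2}(B\cdot(\beta_0,\beta_1))=(D\ominus_{\tau_1,\tau_2}B)\cdot(\beta_0,\beta_2).$$
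When $\tau_1,\tau_2,\beta_1$ are identities, this is (D3). When $B$ is the identity square on the top of $D$, $\beta_0=\beta_1$ and $\tau_i=\rho\cdot\eta_i$, it is (D2). The transposes follow by symmetry. So we have a Verity double category and the required map from $X$ to its nerve. ∎

## 5. Symmetric monoidal groupoids

A 2-truncated $\Gamma$-set with one vertex amounts to a 2-truncated simplicial set with one vertex and an involution $s:x_{1|2}\mapsto x_{2|1}$ on triangles. The involution exchanges the outer edges, fixes the inner edge, and exchanges $s_0f$ with $s_1f$.

Regard a symmetric monoidal groupoid $(\mathcal M,\otimes,I,\gamma)$ as a (2,1)-category with one object. Its $\Gamma$-nerve has the triangles of $T\mathcal M$, with $s(\sigma)=\gamma\cdot\sigma$. A labelling of $\underline3$ commutes if
$$(x_{i|j},\ x_{j|k};\ x_{ij|k},\ x_{i|jk})\tag{7}$$
satisfies (1) for every ordering $(i,j,k)$. Degenerate labellings commute by coherence. This is the $\Gamma$-set of objects in Segal's construction [S]. Watson imposes (1) for two orderings and deduces the others.

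### Horns

By coherence, we may use unordered tensor products $\bigotimes_{i\in S}x_i$. We claim that an $n$-cell is the same as a family of objects $x_S$ and isomorphisms
$$\kappa_S:x_S\to\bigotimes_{i\in S}x_i\qquad(S\subseteq\underline n),$$
with $\kappa_S$ an identity for $|S|\le1$. The correspondence requires that
$$\kappa^{A|B}:=(\kappa_B\otimes\kappa_A)\cdot x_{A|B}\quad\text{equal}\quad\kappa_{A\cup B}.$$

Such a family clearly defines a cell. Conversely, suppose $\kappa$ has been constructed on the proper subsets of $S$, where $|S|\ge2$. For partitions of $S$ into nonempty parts we have $\kappa^{A|B}=\kappa^{B|A}$, and the tetrahedron $A|B|C$ says
$$\kappa^{A|B\cup C}=\kappa^{A\cup B|C}.\tag{8}$$
Fix $i\in S$. Then every $\kappa^{A|B}$ equals $\kappa^{i|S\setminus i}$, and we take this as $\kappa_S$. This proves the claim.

Now let $x$ be a horn $\Lambda_{P|Q}$ in the nerve, with $n\ge3$. It determines $\kappa_S$ for every proper subset $S$, and it contains the triangle $P|Q$. So the only possible filler has $\kappa_{\underline n}=\kappa^{P|Q}$.

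To see that this cell extends $x$, it remains to check the triangles $A|B$ of the horn that partition $\underline n$ into nonempty parts. Such a triangle lies in a facet that merges a pair $J$ contained in $P$ or in $Q$. Equation (8) inside that facet gives
$$\kappa^{A|B}=\kappa^{J|\underline n\setminus J}=\kappa^{P|Q},$$
as required. For $n=2$, identities are fillers.

### The triangle system of a $\Gamma$-set

Let $X$ be 2-reduced. The horns of dimension 3 say that a 3-cell is specified uniquely by its three outer triangles $i|j$ and any one inner triangle $ij|k$, provided their edges match. Part (b) below, and its use of a dummy element, come from [W].

**Lemma 5.**

(a) Compatible cells on the four 3-element subsets of $\{j,k,l,m\}$, together with a triangle $j|klm$ with matching outer edges, extend to a 4-cell.

(b) If two 3-cells $x,x'$ agree on $1|2$, $2|3$ and $1|23$, then they agree on $12|3$.

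(c) The tetrahedra (7) of the 3-cells of $X$ define a triangle system $T$.

*Proof.* (a) For each of the facets $j|kl|m$, $j|km|l$ and $j|lm|k$, we are given its outer triangles and its inner triangle $j|klm$. Fill these three facets. Any two of them meet only in $j|klm$, and each meets the given cells only in its outer triangles. We therefore obtain a horn $\Lambda_{j|klm}$, which we fill.

(b) Let $z$ be the degenerate cell on $\{0,1,2,3\}$ obtained from $x$ by ignoring $0$. Keep its faces on the subsets $123$, $012$ and $023$, and keep its triangle $0|123$. On the subset $013$, use instead the 3-cell with the same outer triangles and with $01|3$ equal to $x'_{1|3}$. Extend these data to a cell $y$ by (a).

By uniqueness in dimension 3, $y$ and $z$ agree on $0|12|3$ and on $0|1|23$. Hence $y_{012|3}=x_{12|3}$ and $y_{01|23}=x_{1|23}$. So $y_{01|2|3}$ has the outer triangles of $x'$ and the inner triangle $x'_{1|23}$. It therefore equals $x'$, and $x'_{12|3}=y_{012|3}=x_{12|3}$.

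(c) Degenerate tetrahedra and (K2) are clear. For existence in (K3), choose the triangle $1|3$ arbitrarily and fill. Uniqueness is (b) and its mirror image.

For (K4), take a labelled 4-simplex that commutes except possibly on $0124$. Its simplicial edge $ab$ corresponds to the subset $\{a+1,\dots,b\}$. Choose cells on $\{1,2,3\}$ and $\{2,3,4\}$ that realise its outer facets. Choose a triangle $1|4$, and then compatible cells on $\{1,2,4\}$ and $\{1,3,4\}$. By (a), these extend to a 4-cell whose triangle $123|4$ is the given simplicial triangle $034$.

This cell induces a labelled 4-simplex with all facets commutative. It agrees with the given one on $0123$, $1234$ and $034$. By (K3) in the facets $0234$ and $0134$, it also agrees on the remaining triangles $024$ and $014$. So the given facet $0124$ commutes. ∎

### Full faithfulness

The triangle system of the $\Gamma$-nerve of $\mathcal M$ is $T\mathcal M$: its commutative tetrahedra satisfy (1), and both systems satisfy (K3). So a map of $\Gamma$-nerves is a map $T\mathcal M\to T\mathcal M'$ that commutes with $s$. By Proposition 3, this is a monoidal functor satisfying $\varphi\cdot F\gamma=\gamma\cdot\varphi$, that is, a symmetric monoidal functor.

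### Reconstruction

By Lemma 5 and Proposition 4, the triangle system of $(X,\chi)$ is $T\mathcal M$ for a monoidal groupoid $\mathcal M$. Reversing the order of vertices turns $T\mathcal M$ into $T\mathcal M^{\mathrm{rev}}$, where the tensor product is reversed. Reversing 3-cells of $X$ shows that $s$ is a map $T\mathcal M^{\mathrm{rev}}\to T\mathcal M$. By Proposition 3,
$$s(\sigma)=\gamma_{B,A}\cdot F\sigma\qquad(\sigma:C\to B\otimes A),$$
where $(F,\gamma):\mathcal M^{\mathrm{rev}}\to\mathcal M$ is a monoidal functor that is the identity on objects.

We show that $F$ is also the identity on morphisms. Given $\beta:A'\to A$, take the 3-cell with $x_1=x_3=I$, $x_2=A$, degenerate outer triangles, and $x_{13|2}=\rho\cdot\beta$. With unitors suppressed, (7) for the orderings $(3,1,2)$, $(1,3,2)$ and $(1,2,3)$ gives
$$x_{3|12}=x_{13|2}=x_{1|23}=x_{12|3}.$$
Restoring them, $x_{3|12}=\rho\cdot\beta$ and $x_{12|3}=\lambda\cdot\beta$. Hence
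$$\lambda\cdot\beta=s(\rho\cdot\beta)=s(\rho)\cdot F\beta=\lambda\cdot F\beta.$$
So $F=\mathrm{id}$, and $\gamma_{B,A}:B\otimes A\to A\otimes B$ is natural. Since $s^2=1$ and $s(\rho)=\lambda$, we have $\gamma\cdot\gamma=1$ and $\gamma\cdot\rho=\lambda$.

For the hexagon, take a 3-cell $x$ with arbitrarily prescribed $x_1,x_2,x_3$. Let $\kappa_{ijk}:x_{123}\to x_k\otimes x_j\otimes x_i$ be the common value of the two sides of (1) for the ordering $(i,j,k)$. From $s(\sigma)=\gamma\cdot\sigma$ and naturality,
$$\kappa_{132}=(\gamma_{x_3,x_2}\otimes1)\cdot\kappa_{123},\qquad \kappa_{312}=(1\otimes\gamma_{x_3,x_1})\cdot\kappa_{132},\qquad \kappa_{312}=\gamma_{x_3,x_2\otimes x_1}\cdot\kappa_{123}.$$
Cancelling $\kappa_{123}$ gives the hexagon. So $\mathcal M$ is symmetric monoidal, and we have the required map from $X$ to its $\Gamma$-nerve. ∎

## 6. Fancy bicategories

A *fancy bicategory* is a strict functor $t:\overline{\mathcal B}\to\widetilde{\mathcal B}$ from a (2,1)-category to a bicategory that is bijective on objects and 1-cells. We identify objects and 1-cells along $t$. A morphism is a pair of pseudofunctors with $\widetilde Ft=t\overline F$.

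On the shapes $\langle0,\dots,0\rangle$, the nerve is $N\overline{\mathcal B}$. Its $\langle1\rangle$-cells are the 2-cells of $\widetilde{\mathcal B}$, and the degenerate ones are the identities. A labelling of $\langle2\rangle$ commutes if its inner 2-cell is the composite of the other two.

For triangles $\sigma:h\Rightarrow gf$ and $\sigma':h'\Rightarrow g'f'$, and 2-cells $\eta:f\Rightarrow f'$ and $\theta:g\Rightarrow g'$ of $\widetilde{\mathcal B}$, put
$$m_{\sigma',\sigma}(\theta,\eta)=t(\sigma')^{-1}\cdot(\theta*\eta)\cdot t(\sigma).\tag{9}$$
A labelling of $\langle1,0\rangle$ consists of such data with $\theta=1$, together with a 2-cell $h\Rightarrow h'$ on the inner facet. It commutes if that 2-cell is (9). Shape $\langle0,1\rangle$ is the same with $\eta=1$. Degenerate labellings commute by the identity laws and naturality of the unitors.

### Horns

Conditions (K2) and (K3) are immediate. Condition (K4) for $\langle0,0,0,0\rangle$ was proved in §3, and for $\langle3\rangle$ it is associativity. The other 4-dimensional shapes are
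$$\langle2,0\rangle,\quad\langle0,2\rangle,\quad\langle1,1\rangle,\quad\langle1,0,0\rangle,\quad\langle0,1,0\rangle,\quad\langle0,0,1\rangle.$$
Each has two inner facets. Let $x$ be a labelling whose outer facets commute.

Let $e=(e_{i+1},\dots,e_j)$ be a 1-cell of the shape. Splitting along triangles and applying $t$ gives an isomorphism $\kappa_e:x(e)\Rightarrow x(e_j)\cdots x(e_{i+1})$. It is well defined because all tetrahedral facets are outer. Call a 2-cell $e\le e'$ *good* if
$$\kappa_{e'}\cdot x(e\le e')\cdot\kappa_e^{-1}=x(e_j\le e'_j)*\cdots*x(e_{i+1}\le e'_{i+1}).$$

The outer facets ensure that $x$ is a functor on each $[c_k]$. So a facet of shape $\langle1,0\rangle$, $\langle0,1\rangle$ or $\langle2\rangle$ whose outer 2-cells are good commutes exactly when its inner 2-cell is good.

Identities and 2-cells between adjacent vertices are good by definition. In each of the six shapes, every other 2-cell is the inner 2-cell of an outer facet $\langle1,0\rangle$ or $\langle0,1\rangle$, with one exception. The exception is the 2-cell from the least to the greatest 1-cell $0\to n$. Thus all the others are good, and each inner facet commutes exactly when the exceptional cell is good. This proves (K4).

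### Full faithfulness

By Proposition 3, a map of nerves consists of a pseudofunctor $\overline F$ and functors $\widetilde F$ on hom-categories, agreeing on 1-cells, such that
$$\widetilde F\bigl(t(\sigma')^{-1}\cdot(\theta*\eta)\cdot t(\sigma)\bigr)=t(\varphi\cdot\overline F\sigma')^{-1}\cdot(\widetilde F\theta*\widetilde F\eta)\cdot t(\varphi\cdot\overline F\sigma)$$
whenever $\theta$ or $\eta$ is an identity. Every morphism satisfies this.

Conversely, taking $\theta,\eta,\sigma'$ to be identities gives $\widetilde Ft=t\overline F$ on triangles, and hence on all 2-cells by (Q). Taking $\sigma,\sigma'$ to be identities shows that $t\varphi$ is natural in each variable. The remaining axioms for $(\widetilde F,t\varphi)$ are the images under $t$ of those for $\overline F$.

### Reconstruction

Let $(X,\chi)$ be 2-reduced. By §3, its restriction to the shapes $\langle0,\dots,0\rangle$ is $N\overline{\mathcal B}$ for a (2,1)-category $\overline{\mathcal B}$. Condition (K3) for $\langle2\rangle$ composes $\langle1\rangle$-cells. This composition is associative by (K4) for $\langle3\rangle$ and unital by degeneracy. We obtain categories $\widetilde{\mathcal B}(a,b)$. As in [LP], we encode horizontal composition by a functor on a category of triangles.

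**The functor $m$.** Fix vertices $a,b,c$. Let $E$ be the category whose objects are the triangles on these vertices. A morphism $\sigma\to\sigma'$ is a pair $(\theta,\eta)$ of $\langle1\rangle$-cells between their outer edges.

Condition (K3) for $\langle1,0\rangle$ assigns to each morphism $(1,\eta)$ a cell $r(\eta)$ between the inner edges. Likewise $\langle0,1\rangle$ assigns a cell $l(\theta)$ to each morphism $(\theta,1)$. Both assignments preserve identities by degeneracy, and preserve composition by (K4) for $\langle2,0\rangle$ and $\langle0,2\rangle$.

By (K2), every morphism $(\theta,\eta)$ factors into these two types in either order. Condition (K4) for $\langle1,1\rangle$ says
$$l(\theta)\cdot r(\eta)=r(\eta)\cdot l(\theta)$$
for any choices of the two intermediate triangles. The common value is therefore independent of the choices. It defines a functor $m:E\to\widetilde{\mathcal B}(a,c)$ that extends $r$ and $l$.

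**The associativity law.** Let $x,x'$ be commutative tetrahedra on the same vertices. Let $\eta,\theta,\zeta$ be $\langle1\rangle$-cells from the edges $01,12,23$ of $x$ to those of $x'$. Write $m_{ijk}$ for $m$ applied to a morphism $x_{ijk}\to x'_{ijk}$. Then
$$m_{023}\bigl(\zeta,m_{012}(\theta,\eta)\bigr)=m_{013}\bigl(m_{123}(\zeta,\theta),\eta\bigr).\tag{10}$$

Indeed, both sides are functorial in the morphism $(\zeta,\theta,\eta):x\to x'$. By (K2) and (K3), this morphism factors through commutative tetrahedra as
$$x\xrightarrow{(1,1,\eta)}y\xrightarrow{(\zeta,1,1)}z\xrightarrow{(1,\theta,1)}x',$$
with $y_{123}=x_{123}$ and $z_{012}=y_{012}$. For the three factors, (10) is (K4) for $\langle1,0,0\rangle$, $\langle0,0,1\rangle$ and $\langle0,1,0\rangle$ respectively.

**The structure and its axioms.** Define
$$\theta*\eta=m_{\chi(g',f'),\,\chi(g,f)}(\theta,\eta),\qquad t(\beta)=m_{\rho,\,\rho\cdot\beta}(1,1).$$
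We specialise (10) three times.

1. Take $U(\sigma,\beta)\to U(\sigma,1)$ with $\zeta,\theta,\eta$ identities. We get $m_{\sigma,\,\sigma\cdot\beta}(1,1)=t(\beta)$. Since $m$ is a functor, $t$ is a functor on hom-categories. Factoring a morphism of $E$ through the chosen triangles now gives formula (9).

2. Take $W(\sigma,\tau)\to W(1,1)$ with $\zeta,\theta,\eta$ identities. By (9),
$$1_h*t(\sigma)=t(\alpha)^{-1}\cdot(t(\tau)*1_f)\cdot t(\omega(\sigma,\tau)).$$
The cases $\tau=1$ and $\sigma=1$ give $t(h*\sigma)=1_h*t(\sigma)$ and $t(\tau*f)=t(\tau)*1_f$. By (Q), $t$ preserves horizontal composition.

3. Take both tetrahedra of the form $W(1,1)$, with $\zeta,\theta,\eta$ arbitrary. Then
$$\zeta*(\theta*\eta)=t(\alpha)^{-1}\cdot\bigl((\zeta*\theta)*\eta\bigr)\cdot t(\alpha),$$
so $t(\alpha)$ is natural.

Degenerate cells of shapes $\langle0,1\rangle$ and $\langle1,0\rangle$ give $m_{\rho,\rho}(\theta,1)=\theta$ and $m_{\lambda,\lambda}(1,\eta)=\eta$. By (9), these say that $t(\rho)$ and $t(\lambda)$ are natural. The pentagon and triangle axioms are the images under $t$ of those in $\overline{\mathcal B}$.

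Thus $\widetilde{\mathcal B}$ is a bicategory with constraints $t(\alpha),t(\lambda),t(\rho)$, and $t$ is strict. By (9), every 3-cell of $X$ gives a commutative labelling in its nerve. This is the required map, and the theorem is proved. ∎

## References

- [B] C. Berger, *A cellular nerve for higher categories*, Adv. Math. 169 (2002), 118–175.
- [C] A. Campbell, *A homotopy coherent cellular nerve for bicategories*, Adv. Math. 368 (2020); arXiv:1907.01999.
- [D] J. W. Duskin, *Simplicial matrices and the nerves of weak n-categories I: Nerves of bicategories*, Theory Appl. Categ. 9 (2002), 198–308.
- [G] A. Grothendieck, *Catégories fibrées et descente*, SGA 1, Exposé VI, Lecture Notes in Math. 224, Springer, 1971.
- [Gu] N. Gurski, *Nerves of bicategories as stratified simplicial sets*, J. Pure Appl. Algebra 213 (2009), 927–946.
- [JS] A. Joyal and R. Street, *Braided tensor categories*, Adv. Math. 102 (1993), 20–78.
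- [K] J. Lurie, *Kerodon*, §2.3, kerodon.net/tag/009P.
- [LP] S. Lack and S. Paoli, *2-nerves for bicategories*, K-Theory 38 (2008), 153–175.
- [ML] S. Mac Lane, *Natural associativity and commutativity*, Rice Univ. Studies 49 (1963), 28–46.
- [MP] S. Mac Lane and R. Paré, *Coherence for bicategories and indexed categories*, J. Pure Appl. Algebra 37 (1985), 59–80.
- [S] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.
- [V] D. Verity, *Enriched categories, internal categories and change of base*, Reprints Theory Appl. Categ. 20 (2011).
- [W] N. Watson, *Non-simplicial nerves for two-dimensional categorical structures*, arXiv:1401.7748 (2014).
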